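\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ls}{\Lambda_{\mathrm{sph}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}

\title{The total curvature of normal conformal metrics on $\R^n$ with non-radial sign-changing $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyder and Martinazzi determined the total curvatures of the normal solutions of $\Delta^2u=(1-|x|^p)e^{4u}$ in $\R^4$. We treat the equation $(-\Delta)^{n/2}u=Ke^{nu}$ in every dimension $n\ge2$, for sign-changing functions $K$ without symmetry or growth bounds. If $K$ has order $a>-n$ at the origin and growth exponent $b$ at infinity, and $|x|^{-a}K$ decreases along rays, then the total curvature $\Lambda$ of a normal solution satisfies
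$$\Big(1+\frac bn\Big)\frac{\Ls}{2}\le\Lambda<\Big(1+\frac an\Big)\Ls,\qquad \Ls=(n-1)!\,|S^n|.$$
Every value in this range is attained, except possibly the integer multiples of $\Ls$. There are no exceptions if $a\le0$ or if $K$ is radial, and we show by an example that an exception can occur otherwise. We also find the exact asymptotics at the lower endpoint when $K$ has power-like growth.
\end{abstract}

\section{Introduction}

Let $n\ge2$, and let $\Ls=(n-1)!\,|S^n|$ be the total $Q$-curvature of the round sphere. We study the equation
\begin{equation}\label{eqQ}
(-\Delta)^{\frac n2}u=Ke^{nu}\quad\text{in }\R^n,\qquad \Lambda=\int_{\R^n}Ke^{nu}dx,
\end{equation}
which says that $e^{2u}|dx|^2$ has $Q$-curvature $K$ and total curvature $\Lambda$. A \emph{normal solution} is a function $u\in C^0(\R^n)$ with $Ke^{nu}\in L^1(\R^n)$ and
$$u(x)=u(0)+\frac{2}{\Ls}\int_{\R^n}\log\Big(\frac{|y|}{|x-y|}\Big)K(y)e^{nu(y)}dy .$$

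Normal solutions with sign-changing $K$ appear as possible blow-up limits in prescribed curvature problems, see Struwe \cite{Str21}. Hyder and Martinazzi \cite{HM} proved that for $n=4$ and $K=1-|x|^p$ they exist exactly when $p<4$ and $(1+\frac p4)8\pi^2\le\Lambda<16\pi^2$. Bernardini \cite{Ber} obtained the planar analogue. Both constructions use radial symmetry, and both stay below $\Ls$.

For more general $K$, Li \cite{Li} proved non-existence when $x\cdot\nabla K\le0$ and $|K|$ has polynomial growth of order at least $n$ on a cone. Huang, Ye and Zhou \cite{HYZ} bounded $\Lambda$ from below when $K$ has polynomial growth, and proved existence for $K\le 0$ away from the borderline value. They also list non-existence results for $K=|x|^a(1-|x|^p)$ in $\R^4$.

Our aim is to find the range of $\Lambda$ without symmetry, in all dimensions, and also above $\Ls$. We assume throughout that $K\in C^1(\R^n\setminus\{0\})$ is positive near the origin and negative near infinity, and that for some $a>-n$
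\begin{gather}
\frac{x\cdot\nabla K(x)}{K(x)}\to a\quad\text{as }x\to0,\tag{H1}\label{H1}\\
D:=aK-x\cdot\nabla K\ge0\ \text{ in }\R^n\setminus\{0\},\qquad D>0\ \text{ where }K\le0.\tag{H2}\label{H2}
\end{gather}
The inequality $D\ge0$ means that $|x|^{-a}K$ is non-increasing along rays. This function is the $Q$-curvature of $|x|^{2a/n}e^{2u}|dx|^2$, a metric with a conical point of order $a/n$ at the origin. We set
$$b:=\inf\Big\{\beta\in\R:\int_{|x|>1}|K|\,|x|^{-n-\beta}dx<\infty\Big\}\in[a,\infty],$$
which up to normalization is the exponent used in \cite{CN,HYZ}, and
$$\Lambda_*:=\Big(1+\frac bn\Big)\frac{\Ls}{2},\qquad \Lambda^*:=\Big(1+\frac an\Big)\Ls .$$

The first theorem gives the necessary condition.

\begin{thm}\label{thmN}
Problem \eqref{eqQ} has no normal solution if $\Lambda<\Lambda_*$ or $\Lambda\ge\Lambda^*$.
\end{thm}

Our main result is the converse.

\begin{thm}\label{thmE}
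Let $\Lambda_*\le\Lambda<\Lambda^*$.
\begin{itemize}
\item[(i)] If $\Lambda\notin\Ls\mathbb N$, then \eqref{eqQ} has a normal solution.
\item[(ii)] The same holds for $\Lambda=k\Ls$, $k\in\mathbb N$, if $K$ is invariant under a closed subgroup of $O(n)$ all of whose orbits on $S^{n-1}$ have more than $k$ points.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Normal solutions exist if and only if $b<n+2a$. If $a\le0$, or if $K$ is radial, the set of their total curvatures is exactly $[\Lambda_*,\Lambda^*)$.
\end{cor}

The model case is
$$K(x)=g\Big(\frac x{|x|}\Big)|x|^a-h\Big(\frac x{|x|}\Big)|x|^b,\qquad -n<a<b,$$
with arbitrary positive $g,h\in C^1(S^{n-1})$. For $n=4$, $a=0$ and $g=h=1$, Corollary \ref{cor} is the theorem of \cite{HM}. For large $a$ the range contains many multiples of $\Ls$.

One would like to have the whole interval $[\Lambda_*,\Lambda^*)$ for every $K$. This is false, already in the model case.

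\begin{thm}\label{thmR}
Let $K=\big(2+\frac{x_1}{|x|}\big)(|x|^a-|x|)$, with $a>0$ sufficiently small. Then $\Lambda_*<\Ls<\Lambda^*$, and \eqref{eqQ} has a normal solution if and only if $\Lambda\in[\Lambda_*,\Ls)\cup(\Ls,\Lambda^*)$.
\end{thm}

The multiples of $\Ls$ enter through the following alternative. It extends the compactness statement of \cite[Theorem 1.3]{HM} to non-radial solutions.

\begin{thm}\label{thmC}
Let $u_j$ be normal solutions with total curvatures $\Lambda_j\to\bar\Lambda$. Along a subsequence, one of the following holds.
\begin{itemize}
\item[(i)] $u_j$ converges locally uniformly to a normal solution with total curvature $\bar\Lambda$.
\item[(ii)] $\bar\Lambda=k\Ls$ and $Ke^{nu_j}\rightharpoonup\Ls\sum_{i=1}^k\delta_{x_i}$, for distinct points $x_i\ne0$ with $K(x_i)>0$.
\item[(iii)] $\bar\Lambda=\Lambda^*$ and $Ke^{nu_j}\rightharpoonup\Lambda^*\delta_0$.
\end{itemize}
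\end{thm}

Finally we describe the solutions at infinity.

\begin{thm}\label{thmA}
Assume in addition that $K(x)=-(h(x/|x|)+o(1))|x|^b$ as $|x|\to\infty$, with $h$ continuous and positive, and set $h_0=\int_{S^{n-1}}h\,d\theta$. Let $u$ be a normal solution. If $\Lambda>\Lambda_*$, then $u(x)+\frac{2\Lambda}{\Ls}\log|x|$ has a finite limit at infinity. If $\Lambda=\Lambda_*$, then
$$u(x)=-\Big(1+\frac bn\Big)\log|x|-\frac2n\log\log|x|+\frac1n\log\frac{\Ls}{nh_0}+o(1)\quad\text{as }|x|\to\infty .$$
\end{thm}

In particular the $\log\log$ upper bound of \cite[Theorem 1.3]{HM} is an equality, which answers a question asked there.

To prove Theorem \ref{thmE} we truncate $K$, solve the truncated problem for almost every $\Lambda$, and pass to the limit. For $\Lambda>\Ls$ the energy is unbounded below, and we use the barycenter scheme of Djadli and Malchiodi \cite{DM} with Struwe's monotonicity trick \cite{Str88}. The idea of taking barycenters of the \emph{directions} seen from the conical point is due to Bartolucci and Malchiodi \cite{BaM}, in dimension two. Lemma \ref{lemMT} is an $n$-dimensional counterpart of their improved Moser--Trudinger inequality, which we prove by duality. Min-max methods for sign-changing curvature on conical surfaces were developed in \cite{DL,DLR}.

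\medskip
\noindent\textbf{Open problem} Theorem \ref{thmR} concerns the first multiple of $\Ls$. We do not know whether $k\Ls$ can be missing from the range when $k\ge2$.

\section{Preliminary estimates and proof of Theorem \ref{thmN}}

It is convenient to set
$$w=nu+\log\frac{2n}{\Ls},\qquad f=Ke^w,\qquad m=\int_{\R^n}f\,dx=\frac{2n\Lambda}{\Ls},\qquad m(r)=\int_{B_r}f\,dx .$$
Then $u$ is a normal solution if and only if, for some $c\in\R$,
\begin{equation}\label{eqw}
w=c+v,\qquad v(x)=\int_{\R^n}\Gamma(x,y)f(y)dy,\qquad \Gamma(x,y)=\log\frac{1+|y|}{|x-y|}.
\end{equation}
We call $w$ a \emph{solution of mass $m$}. The values $\Lambda_*$, $\Ls$, $\Lambda^*$ correspond to $m=n+b$, $2n$, $2(n+a)$.

For $x$ in a bounded set we have
\begin{equation}\label{Gamma}
-C\le\Gamma(x,y)\le C+\log^+\frac1{|x-y|},\qquad \Gamma(x,y)\to0\ \text{ uniformly as }|y|\to\infty .
\end{equation}
By \eqref{H1} and \eqref{H2}, for every $\ve>0$,
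\begin{equation}\label{near0}
C^{-1}|x|^a\le K(x)\le C_\ve|x|^{a-\ve}\quad\text{near }0 .
\end{equation}
Hence $K\in L^q_{loc}(\R^n)$ for some $q>1$. We fix $R_0\ge1$ with $K<0$ for $|x|\ge R_0$. We also fix a radial non-increasing $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$, and put $\eta_R=\eta(\cdot/R)$.

The next identity is a variant of the integral Pohozaev identities in \cite{Xu,HM,Li}. Because the cut-off is smooth, no pointwise decay is needed.

\begin{prop}\label{propP}
Let $w$ be a solution of mass $m$. Let $X\in C_c^\infty(\R^n,\R^n)$ be equal to $0$ or to $x$ near the origin, and set $L_X(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}$. Then
\begin{equation}\label{pohoX}
\int\big(f\operatorname{div}X+e^wX\cdot\nabla K\big)dx=\frac12\iint L_X(x,y)f(x)f(y)\,dxdy .
\end{equation}
Moreover
\begin{equation}\label{poho}
\int_{\R^n}De^wdx=m\Big(n+a-\frac m2\Big).
\end{equation}
Of the assumptions on $K\in C^1(\R^n\setminus\{0\})$, only \eqref{H1} and $D\ge0$ are needed here.
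\end{prop}

\begin{proof}
Away from the origin $w$ is $C^1$, with $\nabla w(x)=-\int\frac{x-y}{|x-y|^2}f(y)dy$. If $X=0$ near the origin, we insert this formula in $\int\operatorname{div}(fX)dx=0$ and symmetrize in $x,y$. This gives \eqref{pohoX}. If $X=x$ near the origin, we apply this case to $(1-\eta_\ve)X$. These fields are uniformly Lipschitz, and $|x\cdot\nabla K|\le CK$ near $0$, so we can let $\ve\to0$ by dominated convergence.

For $X=\eta_R\,x$, identity \eqref{pohoX} reads
\begin{equation}\label{pohoR}
\int\eta_RDe^wdx=\int(\operatorname{div}X+a\eta_R)f\,dx-\frac12\iint L_X\,f(x)f(y)\,dxdy .
\end{equation}
As $R\to\infty$ we have $\operatorname{div}X\to n$ and $L_X\to1$, pointwise and boundedly. Monotone convergence on the left gives \eqref{poho}.
\end{proof}

We shall use the estimate of Brezis and Merle \cite{BrM} in the following form.

\begin{lem}\label{lemBM}
Let $(f_j)$ be bounded in $L^1(\R^n)$ and let $v_j=\int\Gamma(\cdot,y)f_j(y)dy$. Then $(v_j)$ is precompact in $L^1_{loc}$. If $s\ge1$ and $\limsup_j\int_{B_{2\delta}(x_0)}f_j^+dx<n/s$, then $e^{v_j}$ is bounded in $L^s(B_\delta(x_0))$ for large $j$.
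\end{lem}

\begin{proof}
By Fubini's theorem $(v_j)$ is bounded in $W^{1,1}_{loc}$. On $B_\delta(x_0)$, \eqref{Gamma} gives
$$v_j(x)\le C+\int_{B_{2\delta}(x_0)}\log\frac1{|x-y|}f_j^+(y)dy .$$
Let $\alpha_j=\int_{B_{2\delta}(x_0)}f_j^+dy$. By Jensen's inequality, $e^{sv_j(x)}$ is at most $C$ times an average in $y$ of $|x-y|^{-s\alpha_j}$. It remains to integrate in $x$.
\end{proof}

\begin{lem}\label{lemUp}
If $w=c+v$ is a solution, then
$$w(x)\le c+C(R_0)\|f\|_{L^1}-m(|x|)\log|x|\qquad\text{for }|x|\ge2R_0 .$$
\end{lem}

\begin{proof}
For $|y|\le R_0$ we have $|\Gamma(x,y)+\log|x||\le C(R_0)$. For $|y|>R_0$ we have $f(y)<0$. In that region $-\Gamma(x,y)\le\log|x|$ if $|y|\le|x|$, and $-\Gamma(x,y)\le\log2$ if $|y|>|x|$. Adding the three contributions gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmN}]
The left-hand side of \eqref{poho} is positive, so $0<m<2(n+a)$.

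For the lower bound, fix $R\ge R_0$. For $s\ge2R$ and $\theta\in S^{n-1}$, using $f<0$ outside $B_R$ and $|y|\le s+|s\theta-y|$, we find
$$w(s\theta)\ge-m(R)\log s-C_R-\int_{|y|>R}\log\Big(1+\frac{s}{|s-|y||}\Big)|f(y)|dy .$$
The average of the last integral over $s\in[r,2r]$ is bounded independently of $r$. By \eqref{H2}, $|K(s\theta)|\ge\min\{1,2^a\}|K(r\theta)|$ for such $s$ when $r\ge R_0$. Jensen's inequality on each ray therefore gives
$$\int_{r<|x|<2r}|f|dx\ge C_R^{-1}r^{n-m(R)}\int_{S^{n-1}}|K(r\theta)|d\theta,\qquad r\ge2R .$$
Integrating against $dr/r$ we obtain $\int_{|x|>2R}|K||x|^{-m(R)}dx<\infty$. Thus $m(R)\ge n+b$, and we let $R\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thmC}}

We prove a version in which $K$ may be truncated. Theorem \ref{thmC} is the case $K_j=K$, in view of Theorem \ref{thmN}.

\begin{prop}\label{propC}
Let $K_j$ satisfy the same assumptions as $K$, with the same $a$. Suppose that $K_j=K$ in $B_{R_j}$ and $K\le K_j<0$ outside $B_{R_j}$, where $R_j\to\infty$. Let $w_j$ be solutions for $K_j$ with masses $m_j\to m\ge n+b$, and let $f_j=K_je^{w_j}$. Along a subsequence, one of the following holds.
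\begin{itemize}
\item[(i)] $w_j$ converges locally uniformly to a solution for $K$ of mass $m$.
\item[(ii)] $m=2nk$ and $f_j\rightharpoonup2n\sum_{i=1}^k\delta_{x_i}$, for distinct points $x_i\ne0$ with $K(x_i)>0$.
\item[(iii)] $m=2(n+a)$ and $f_j\rightharpoonup m\delta_0$.
\end{itemize}
\end{prop}

Write $w_j=c_j+v_j$ as in \eqref{eqw}. By \eqref{poho} we have $0<m_j<2(n+a)$ and
\begin{equation}\label{Dbound}
\int_{B_{R_j}}De^{w_j}dx\le C .
\end{equation}

\begin{lem}\label{lemMass}
We have $\|f_j\|_{L^1}\le C$ and $c_j\le C$.
\end{lem}

\begin{proof}
Let $A_j=\int f_j^+dx$, so that $\int f_j^-dx\le A_j$. Put $R=16R_0$. Since $D>0$ on the compact set $\{K\le0\}\cap\overline B_R$, \eqref{Dbound} gives $\int_{B_R}f_j^-dx\le C$.

Take $X=\eta_{R_0}x$. The kernel $L_X$ is bounded. It equals $1$ on $B_{R_0}\times B_{R_0}$ and $0$ on $B_R^c\times B_R^c$, and $|L_X|\le\frac14$ on $B_{R_0}\times B_R^c$. We split $f_j=f_j^+-f_j^-\chi_{B_R}-f_j^-\chi_{B_R^c}$ and use \eqref{pohoR} to get
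$$\frac12A_j^2-CA_j\le\iint L_X\,f_j(x)f_j(y)\,dxdy\le CA_j .$$
Hence $A_j\le C$. Now $(v_j)$ is bounded in $L^1_{loc}$, and Jensen's inequality on a ball where $K\ge C^{-1}$ gives $c_j\le C$.
\end{proof}

The next lemma shows that no curvature escapes to infinity, even when $m=n+b$.

\begin{lem}\label{lemTight}
Let $T_j(r)=\int_{|x|>r}|f_j|dx$. Then $\lim_{R\to\infty}\limsup_{j\to\infty}T_j(R)=0$.
\end{lem}

\begin{proof}
Fix $\ve>0$ and $R\ge2R_0$. For $r\ge R$ we have $\int_{B_r}f_jdx=m_j+T_j(r)$. By Lemmas \ref{lemUp} and \ref{lemMass}, for large $j$,
$$|f_j(x)|\le C|K(x)||x|^{-n-b-\ve/2}\qquad\text{whenever }|x|\ge R\text{ and }T_j(|x|)>\ve .$$
The integral of $|f_j|$ over $\{x:T_j(|x|)\le\ve\}$ is at most $\ve$. Therefore
$$\limsup_{j\to\infty}T_j(R)\le\ve+C\int_{|x|>R}|K||x|^{-n-b-\ve/2}dx .$$
The last integral tends to $0$ as $R\to\infty$, by the definition of $b$.
\end{proof}

Along a subsequence $f_j^\pm\rightharpoonup\mu^\pm$ as measures, and Lemma \ref{lemTight} gives
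\begin{equation}\label{total}
\mu^+(\R^n)-\mu^-(\R^n)=m>0 .
\end{equation}

\begin{lem}\label{lemAtom}
Suppose that $\alpha:=\mu^+(\{x_0\})>0$. If $x_0=0$, then $\alpha=2(n+a)$. If $x_0\neq0$, then $K(x_0)>0$ and $\alpha=2n$.
\end{lem}

\begin{proof}
If $x_0\ne0$ and $K(x_0)\le0$, then $e^{w_j}$ is bounded in $L^1$ near $x_0$, by \eqref{H2} and \eqref{Dbound}. As $K^+(x_0)=0$, there is no atom at $x_0$. So $x_0=0$ or $K(x_0)>0$, and $f_j\ge0$ near $x_0$.

We apply \eqref{pohoX} with $X=(x-x_0)\eta_\delta(x-x_0)$. These fields are uniformly Lipschitz. We have $L_X=1$ on $B_\delta(x_0)\times B_\delta(x_0)$, and $|L_X|\le C\sqrt\delta$ if one of the two points lies outside $B_{\sqrt\delta}(x_0)$. The integral of $|f_j|$ over $B_{\sqrt\delta}(x_0)\setminus B_\delta(x_0)$ tends to $0$ when $j\to\infty$ and then $\delta\to0$. In this limit the right-hand side of \eqref{pohoX} tends to $\alpha^2/2$.

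If $x_0\ne0$, then $|X\cdot\nabla K|\le C\delta |K|$, and the left-hand side tends to $n\alpha$. If $x_0=0$, it tends to $(n+a)\alpha$ by \eqref{H1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propC}]
Let $S$ be the set of atoms of $\mu^+$. It is finite by Lemma \ref{lemAtom}. By Lemma \ref{lemBM}, $e^{v_j}$ is bounded in $L^s_{loc}(\R^n\setminus S)$ for every $s<\infty$.

\smallskip
\noindent\textbf{Case 1:} $S=\emptyset$. Then $c_j$ is bounded, since $c_j\to-\infty$ along a subsequence would give $\mu^+=0$, against \eqref{total}. Also $f_j$ is bounded in $L^q_{loc}$ for some $q>1$. Hence $(v_j)$ is locally bounded and equicontinuous, and a subsequence of $(w_j)$ converges locally uniformly. By Lemma \ref{lemTight} we can pass to the limit in \eqref{eqw} and in the mass. This is (i).

\smallskip
\noindent\textbf{Case 2:} there is $x_0\in S$, of mass $\alpha$. Since $f_j\ge0$ near $x_0$, for $x\ne x_0$ close to $x_0$ we have
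$$\liminf_{j\to\infty}v_j(x)\ge-\alpha\log|x-x_0|-C .$$
By Lemma \ref{lemAtom} and \eqref{near0}, $K|x-x_0|^{-\alpha}$ is not integrable near $x_0$. Fatou's lemma and Lemma \ref{lemMass} then force $c_j\to-\infty$. Hence $f_j\to0$ in $L^1_{loc}(\R^n\setminus S)$, so $\mu^-=0$ and $\mu^+$ is supported in $S$. Since $m\le2(n+a)$, Lemma \ref{lemAtom} and \eqref{total} give (ii) if $0\notin S$, and (iii) if $0\in S$.
\end{proof}

\section{Proof of Theorems \ref{thmE} and \ref{thmA}}

\subsection{Existence}

The approximate solutions come from the next proposition, whose proof is postponed to Section \ref{secVar}.

\begin{prop}\label{propV}
Assume in addition that $|x|^{-a}K$ is bounded below, and let $I=(n+a,2(n+a))$.
\begin{itemize}
\item[(i)] For almost every $m\in I$ there is a solution of mass $m$.
\item[(ii)] Let $k\ge0$, and let $K$ be invariant under a closed subgroup $\G\subset O(n)$ whose orbits on $S^{n-1}$ all have more than $k$ points. Then for every $m\in I$ with $m<2n(k+1)$ there is a $\G$-invariant solution of mass $m$.
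\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmE}]
Let $\psi_j(s)=s$ for $s\ge-j$ and $\psi_j(s)=e^{s+j}-j-1$ for $s<-j$. Set
$$K_j=|x|^a\psi_j(|x|^{-a}K).$$
Then $aK_j-x\cdot\nabla K_j=\psi_j'(|x|^{-a}K)D$. So, for large $j$, the functions $K_j$ satisfy the assumptions of both Propositions \ref{propC} and \ref{propV}.

Let $m\in[n+b,2(n+a))$. Since $b\ge a$, we have $m\in\bar I$. Proposition \ref{propV}(i) gives solutions $w_j$ for $K_j$ with masses $m_j\to m$. If $m\notin2n\mathbb N$, only alternative (i) of Proposition \ref{propC} is possible. This proves part (i).

For part (ii), let $m=2nk$. We take $m_j\downarrow m$ and the invariant solutions of Proposition \ref{propV}(ii). In alternative (ii) of Proposition \ref{propC}, the set $\{x_1,\dots,x_k\}\subset\R^n\setminus\{0\}$ would be invariant, which the assumption on the orbits excludes. So alternative (i) holds again.
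\end{proof}

Corollary \ref{cor} follows. Indeed $\Lambda_*<\Lambda^*$ is equivalent to $b<n+2a$. For $a\le0$ we have $\Lambda^*\le\Ls$, and for radial $K$ part (ii) applies with the group $O(n)$.

\subsection{Asymptotic behaviour}

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $m(r)\ge m\ge n+b$ for $r\ge R_0$, Lemma \ref{lemUp} gives $|f(x)|\le C|x|^{-n}$ near infinity. Set
$$Y(t)=w(0)+\int_{\R^n}\min\{t,\log|y|\}f(y)dy .$$
Then
$$w(x)+m\log|x|=Y(\log|x|)+\int_{\R^n}\log\frac{\max\{|x|,|y|\}}{|x-y|}f(y)dy .$$
The last integral tends to $0$ as $|x|\to\infty$. Indeed, the region $|x-y|\ge\delta|x|$ contributes $o(1)$ by dominated convergence, and its complement contributes $O(\delta^n\log\frac1\delta)$. Therefore, as $t\to\infty$,
$$Y'(t)=\int_{|y|>e^t}f\,dy\ \uparrow\ 0,\qquad Y''(t)=(h_0+o(1))e^{(n+b-m)t}e^{Y(t)} .$$
In particular $Y$ is eventually decreasing. If $m>n+b$, then $Y''$ and $Y'$ decay exponentially, and $Y$ has a finite limit.

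If $m=n+b$, the integrability of $Y''$ forces $Y\to-\infty$. Multiplying by $Y'$ and integrating from $t$ to $\infty$ gives $(Y')^2=(2h_0+o(1))e^Y$. Hence $(e^{-Y/2})'\to\sqrt{h_0/2}$, and $e^{Y(t)}=(2+o(1))/(h_0t^2)$. Returning to $u$, we obtain the stated expansion.
\end{proof}

\section{Proof of Theorem \ref{thmR}}

Write $r=|x|$, $\theta_1=x_1/r$ and $g=2+\theta_1$. For $0<a<1$ the function $K=g(r^a-r)$ satisfies our assumptions, with $b=1$ and $D=(1-a)gr$. The only multiple of $2n$ in $[n+1,2(n+a))$ is $2n$, and it is an interior point. By Theorems \ref{thmN} and \ref{thmE}, it suffices to exclude $m=2n$ for small $a$.

Suppose that solutions $w$ of mass $2n$ exist along a sequence $a\to0$. We omit the index and pass to subsequences freely. We shall show that $w$ is within a bounded distance of a spherical solution, and then contradict an identity of Kazdan--Warner type \cite{KW}.

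Write $f=F_1-aF_2$, where $F_1=gr^ae^w$. By \eqref{poho},
\begin{equation}\label{masses}
\int F_1dx=\int F_2dx=\frac{2n}{1-a}.
\end{equation}
Choose $\xi\in\R^n$ and $\lambda>0$ with
\begin{equation}\label{levy}
\int_{B_\lambda(\xi)}F_1dx=\max_{y\in\R^n}\int_{B_\lambda(y)}F_1dx=\frac12 .
\end{equation}
Replacing $w(x)$ by $w(sx)+(n+a)\log s$ with $s=|\xi|+\lambda$, we may assume that $|\xi|+\lambda=1$. After this change $w$ is a solution for $K=g(r^a-a\beta r)$, for some $\beta>0$ depending on $a$. Relations \eqref{masses} and \eqref{levy} hold with $F_1=gr^ae^w$ and $F_2=\beta gre^w$. Let $(\xi,\lambda)\to(\xi_0,\lambda_0)$.

From now on we identify $\R^n\cup\{\infty\}$ with $S^n$. We denote the normalized round measure by $d\sigma=C_n(1+|x|^2)^{-n}dx$ and the chordal distance by
\begin{equation}\label{chord}
d(x,y)=\frac{2|x-y|}{\sqrt{1+|x|^2}\sqrt{1+|y|^2}} .
\end{equation}

\begin{lem}\label{lemBubble}
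We have $\beta\le C$ and $C^{-1}U\le e^w\le CU$ in $\R^n$, where $U(x)=\big(\frac{\lambda}{\lambda^2+|x-\xi|^2}\big)^n$.
\end{lem}

\begin{proof}
Set $W(z)=w(\xi+\lambda z)+n\log\lambda$, $\hat F_i(z)=\lambda^nF_i(\xi+\lambda z)$ and $\hat f=\hat F_1-a\hat F_2$. Then $W=c+v$, with $v=\int\Gamma(\cdot,y)\hat f(y)dy$. By \eqref{levy} and Lemma \ref{lemBM}, $v$ converges in $L^1_{loc}$ and almost everywhere, and $e^v$ is bounded in $L^2_{loc}$. The coefficient $\hat F_1e^{-W}$ is at most $3(1+|z|)$, and converges almost everywhere to $g_0(z)=g(\xi_0+\lambda_0z)$. Since $\int_{B_1}\hat F_1dz=\frac12$, the constant $c$ converges too. Thus $W\to W_0$ and $\hat F_1\to g_0e^{W_0}$ in $L^1_{loc}$.

Since $a\hat F_2\to0$ in $L^1$, \eqref{Gamma} shows that $W_0$ satisfies \eqref{eqw} with $K=g_0$. It is continuous because $e^{W_0}\in L^2_{loc}$. The function $g_0$ is constant, or homogeneous of degree $0$ about some point. So \eqref{poho}, with $a=0$ and $D=0$, shows that $W_0$ has mass $2n$. By \eqref{masses}, $\hat F_1$ and $\hat f$ then converge in $L^1(\R^n)$. Fatou's lemma applied to $\hat F_2/\beta$ gives $\beta\le C$.

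As $\hat f$ has integral $2n$,
$$V(z):=W(z)+n\log(1+|z|^2)=c'+\int\log\frac1{d(z,y)}\hat f(y)dy,$$
with $c'$ bounded. By the $L^1$ convergence, the measures $|\hat f|dy$ have uniformly small mass on small balls of $S^n$. The proof of Lemma \ref{lemBM} then bounds $e^V$ in $L^s(\sigma)$ for every $s<\infty$. The density of $|\hat f|dz$ with respect to $\sigma$ is at most $C(1+|z|)e^V$, and $1+|z|\in L^{3/2}(\sigma)$. So this density is bounded in $L^{5/4}(\sigma)$, and H\"older's inequality gives $|V|\le C$. This is the claimed bound on $e^w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmR} (completed)]
We use \eqref{pohoX} with $X=(\eta_R-\eta_\ve)e_1$. The functions $f$ and $\nabla w$ are locally bounded, $e^w\nabla K\in L^1$, and $n\ge2$. We can therefore let $\ve\to0$ and then $R\to\infty$, and we obtain $\int e^w\partial_1K\,dx=0$. Set
$$d\mu=ge^wdx,\qquad p=\frac{\theta_1}{r},\qquad q=r^a-\beta r .$$
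The identity just obtained and \eqref{masses} become
\begin{equation}\label{KW}
\int\frac{1-\theta_1^2}{g}\,(r^{a-1}-a\beta)\,d\mu=-a\int pq\,d\mu,\qquad\int q\,d\mu=0 .
\end{equation}

\noindent\textbf{Case 1:} $\lambda_0>0$. By Lemma \ref{lemBubble}, $\mu$ is comparable to $\sigma$. In the first identity of \eqref{KW}, the left-hand side stays above a positive constant and the right-hand side is $O(a)$. This is a contradiction.

\smallskip
\noindent\textbf{Case 2:} $\lambda_0=0$, so that $|\xi|\to1$. Let $B=B_{1/2}(\xi)$ and $E=\int_B|x-\xi|^2Udx$. Then $C^{-1}\lambda^2\le E\le C$, and
\begin{equation}\label{out}
\int_{B^c}\Big(r+\frac1r\Big)d\mu\le C\lambda^n\le CE .
\end{equation}
Since $U$ is radial about $\xi$, we have $\int_B(x_2^2+\dots+x_n^2)Udx\ge\frac{n-1}nE$. So the left-hand side of the first identity in \eqref{KW} is at least $C^{-1}E-CaE$.

For the right-hand side, let $\tilde p=p-p(\xi)$ and $\tilde q=q-q(\xi)$. From $\int q\,d\mu=0$ we get
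$$\int pq\,d\mu=\int\tilde p\tilde q\,d\mu-\frac1{\mu(\R^n)}\int\tilde p\,d\mu\int\tilde q\,d\mu .$$
On $B$ we have $|\tilde p|+|\tilde q|\le C|x-\xi|$. Outside $B$ we have $|\tilde p|+|\tilde q|+|\tilde p\tilde q|\le C(r+1/r)$. The Cauchy--Schwarz inequality and \eqref{out} give $|\int pq\,d\mu|\le CE$. Thus \eqref{KW} yields $E\le CaE$, which is false for small $a$.
\end{proof}

\section{Proof of Proposition \ref{propV}}\label{secVar}

\subsection{The functional}

Let $H$ be the space of functions in $H^{n/2}(S^n)$ with mean zero, with the scalar product
$$\langle\vp,\psi\rangle=\frac2{\Ls}\int_{S^n}\vp\,P_n\psi\,d\mathrm{vol}.$$
Here $P_n$ acts on spherical harmonics of degree $l$ as multiplication by $l(l+1)\cdots(l+n-1)$. We use three classical facts, see \cite{Bec,CL}.
\begin{itemize}
\item Suppose that $\rho\,dx$ has a density in $L^q(\sigma)$, $q>1$. Let $G\rho$ be the function $\int\log\frac1{d(\cdot,y)}\rho(y)dy$ minus its mean. Then $G\rho\in H\cap C^0(S^n)$, and $\langle G\rho,\vp\rangle=\int\rho\vp\,dx$ for all $\vp\in H$.
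\item By the Moser--Trudinger inequality, for each $s<\infty$ the map $\vp\mapsto e^\vp$ from $H$ to $L^s(\sigma)$ is smooth, and it takes weakly convergent sequences to strongly convergent ones.
\item A probability density $\rho$ on $\R^n$ with bounded support satisfies the logarithmic Hardy--Littlewood--Sobolev inequality
\begin{equation}\label{HLS}
n\iint\log\frac1{|x-y|}\rho(x)\rho(y)\,dxdy\le\int\rho\log\rho\,dx+C(n).
\end{equation}
\end{itemize}
For probability densities $\rho\in L^q$ supported in $B_{R_0}$, \eqref{chord} gives
\begin{equation}\label{energy}
\|G\rho\|^2=\iint\log\frac1{|x-y|}\rho(x)\rho(y)\,dxdy+O(1).
\end{equation}

Fix a smooth radial function $\ell\ge0$ that vanishes on $B_{R_0}$ and equals $\frac12\log(1+|x|^2)$ near infinity. Let $\zeta\in H$ be $\frac12\log(1+|x|^2)-\ell$ minus its mean. For $m\in I$ define
$$Z_m(\vp)=\int_{\R^n}Ke^{\vp-m\ell}dx,\qquad J_m(\vp)=\frac{\|\vp\|^2}{2m}+\langle\vp,\zeta\rangle-\log Z_m(\vp),$$
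with $J_m=+\infty$ where $Z_m\le0$. We have $|K|\le C|x|^a$ near infinity and $m>n+a$. Hence $Ke^{-m\ell}dx$ has a density in $L^q(\sigma)$ for some $q>1$. It follows that $Z_m$ is smooth and sequentially weakly continuous. So $J_m$ is smooth on $\{Z_m>0\}$, and its sublevel sets are closed in $H$.

A critical point satisfies $\vp+m\zeta=Gf$, where $f=mKe^{\vp-m\ell}/Z_m(\vp)$. By \eqref{chord},
$$w=\vp-m\ell+\log\frac m{Z_m(\vp)}$$
is then a solution of mass $m$.

Since $\ell=0$ where $K>0$, the quantity $Z_m$ is non-decreasing in $m$. Therefore
\begin{equation}\label{mono}
J_{m'}(\vp)\ge J_m(\vp)+\frac{m-m'}{2mm'}\|\vp\|^2\qquad\text{for }m'<m .
\end{equation}

\subsection{An improved inequality}

\begin{lem}\label{lemMT}
Let $E_1,\dots,E_N\subset S^{n-1}$ be non-empty open sets with disjoint closures, and let $\Omega_i=\{x\ne0:x/|x|\in E_i\}$. If $0<m<2\min\{nN,n+a\}$, there is $C$ such that
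$$\frac1N\sum_{i=1}^N\log\int_{\Omega_i}K^+e^\vp dx\le\frac{\|\vp\|^2}{2m}+C\qquad\text{for all }\vp\in H .$$
\end{lem}

\begin{proof}
Choose $a'<a$ with $m<2(n+a')$. By \eqref{near0}, $K^+\le C|x|^{a'}\chi_{B_{R_0}}$. Define probability densities $\rho_i=z_i^{-1}|x|^{a'}e^\vp\chi_{\Omega_i\cap B_{R_0}}$, where $z_i$ is the normalizing constant, and set
$$\rho=\frac1N\sum_i\rho_i,\qquad S_i=\int\rho_i\log\rho_i\,dx,\qquad T_i=\int\rho_i\log\frac1{|x|}dx\ge-\log R_0 .$$
Then $\log z_i=\int\rho_i\vp\,dx-S_i-a'T_i$, and
$$\int\rho\vp\,dx\le\frac{\|\vp\|^2}{2m}+\frac m2\|G\rho\|^2 .$$

We expand \eqref{energy} and estimate the diagonal terms by \eqref{HLS}. For $x\in\Omega_i$ and $y\in\Omega_j$ with $i\ne j$, we use
$$|x-y|^2\ge|x||y|\,\Big|\frac x{|x|}-\frac y{|y|}\Big|^2\ge C^{-1}|x||y| .$$
This gives $\|G\rho\|^2\le N^{-2}\sum_i\big(S_i/n+(N-1)T_i\big)+C$. Consequently
\begin{equation}\label{bracket}
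\frac1N\sum_i\log z_i-\frac{\|\vp\|^2}{2m}\le C-\frac1N\sum_i\Big[\Big(1-\frac m{2nN}\Big)S_i+\Big(a'-\frac{m(N-1)}{2N}\Big)T_i\Big].
\end{equation}
For $\gamma<n$, Jensen's inequality gives $S_i\ge\gamma T_i-\log\int_{B_{R_0}}|x|^{-\gamma}dx$. Since $m<2nN$, each bracket in \eqref{bracket} is at least $\kappa T_i-C$, where
$$\kappa=\Big(1-\frac m{2nN}\Big)\gamma+a'-\frac{m(N-1)}{2N}\ \longrightarrow\ n+a'-\frac m2>0\qquad\text{as }\gamma\uparrow n .$$
We fix $\gamma$ with $\kappa>0$. As $T_i\ge-\log R_0$, the right-hand side of \eqref{bracket} is bounded above.
\end{proof}

Let $\mathcal P$ be the compact space of probability measures on $S^{n-1}$, with the weak topology. For $\vp\in H$, let $\nu_\vp\in\mathcal P$ be the image of $K^+e^\vp dx/\int K^+e^\vp dx$ under $x\mapsto x/|x|$. It depends continuously on $\vp$.

\begin{lem}\label{lemCo}
Let $m\in I$ with $m<2n(k+1)$. If $\nu_{\vp_j}\rightharpoonup\nu$ and the support of $\nu$ has more than $k$ points, then $J_m(\vp_j)\ge C^{-1}\|\vp_j\|^2-C$.
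\end{lem}

\begin{proof}
Take small open caps $E_1,\dots,E_{k+1}$ centred at distinct points of the support. Then $\nu_{\vp_j}(E_i)\ge C^{-1}$ for all $i$ and all large $j$. Lemma \ref{lemMT}, applied with some $m'>m$, gives
$$Z_m(\vp_j)\le\int K^+e^{\vp_j}dx\le C\exp\Big(\frac{\|\vp_j\|^2}{2m'}\Big).$$
The claim follows from the definition of $J_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propV}(ii)]
There are radial functions with $Z_m>0$, because $K>0$ near the origin. Let $(\vp_j)$ be a minimizing sequence for $J_m$ among $\G$-invariant functions. Along a subsequence $\nu_{\vp_j}$ converges to a $\G$-invariant measure, whose support has more than $k$ points. By Lemma \ref{lemCo} this subsequence is bounded, and a weak limit is a minimizer. The gradient of $J_m$ at an invariant function is invariant, so the minimizer is a critical point.
\end{proof}

\subsection{The min-max argument}

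Part (ii), with $k=0$ and the trivial group, covers all $m\in I$ below $2n$. To prove part (i) we may therefore fix $k\ge1$ and an interval
$$[m_1,m_2]\subset I\cap(2nk,2n(k+1)),$$
and find a critical point for almost every $m\in[m_1,m_2]$.

Let $\B_k\subset\mathcal P$ be the set of measures supported in at most $k$ points. It has non-zero homology mod $2$ in degree $kn-1$, see \cite{KK}, so it is not contractible.

The set $\B_k$ is a retract of a neighbourhood in $\mathcal P$. To see this, send each measure to its moments of order at most $2k$. This map is injective on $\B_k$, by polynomial interpolation, so it is a homeomorphism of $\B_k$ onto a compact semialgebraic set. Such a set is triangulable, hence a Euclidean neighbourhood retract. Pulling back, we obtain a neighbourhood $\mathcal N$ of $\B_k$ in $\mathcal P$ and a retraction $\Pi:\mathcal N\to\B_k$.

By Lemma \ref{lemCo} and the compactness of $\mathcal P$, there is $M>0$ such that
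\begin{equation}\label{low}
J_{m_2}(\vp)\le-M\quad\Longrightarrow\quad\nu_\vp\in\mathcal N .
\end{equation}

\begin{lem}\label{lemTest}
There is a continuous map $\tau\mapsto\vp_\tau$ from $\B_k$ to $C^\infty(S^n)\cap H$ such that $J_{m_1}(\vp_\tau)\le-M-1$ and $\tau\mapsto\Pi(\nu_{\vp_\tau})$ is homotopic to the identity.
\end{lem}

\begin{proof}
Fix $r_0>0$ with $K>0$ for $0<|x|\le2r_0$. Let $\omega_\ve$ be a standard mollifier supported in $B_\ve$, with $\ve$ small. For $\tau=\sum t_i\delta_{\theta_i}\in\B_k$ set
$$\rho=\sum_it_i\,\omega_\ve(\cdot-r_0\theta_i),\qquad\vp_\tau=m_1G\rho .$$
All the following estimates are uniform in $\tau$. Since $\sum t_i^2\ge1/k$, \eqref{energy} gives $\|G\rho\|^2\ge\frac1k\log\frac1\ve-C$. By Jensen's inequality and the bound $\rho\le C\ve^{-n}$,
\begin{equation}\label{big}
\log\int K^+e^{\vp_\tau}dx\ge\int\rho(\vp_\tau-\log\rho)dx-C\ge m_1\|G\rho\|^2-n\log\frac1\ve-C .
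\end{equation}
The right-hand side tends to $+\infty$ as $\ve\to0$.

For each $\delta>2\ve$ we have $\vp_\tau\le C_\delta$ outside $\bigcup_iB_\delta(r_0\theta_i)$. In particular $\int K^-e^{\vp_\tau-m_1\ell}dx\le C$. Together with \eqref{big} and $m_1>2nk$, this gives
$$J_{m_1}(\vp_\tau)\le-\frac{m_1}2\|G\rho\|^2+n\log\frac1\ve+C\le\Big(n-\frac{m_1}{2k}\Big)\log\frac1\ve+C\to-\infty .$$
The same two bounds show that, for each fixed $\delta>0$, the measure $\nu_{\vp_\tau}$ gives mass $1-o(1)$ to the $\delta$-neighbourhood of the support of $\tau$. So for small $\ve$ the segment joining $\tau$ to $\nu_{\vp_\tau}$ lies in $\mathcal N$. Composing it with $\Pi$ gives the homotopy.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propV}(i)]
Let $\mathcal F$ be the set of continuous maps $\Phi$ from the cone over $\B_k$ to $H$ that equal $\tau\mapsto\vp_\tau$ on the base. For $m\in[m_1,m_2]$ set
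$$c(m)=\inf_{\Phi\in\mathcal F}\ \sup J_m\circ\Phi .$$

We have $c(m)<\infty$. Indeed, fix $\tau_0\in\B_k$ and let $\Phi(s,\tau)$ be $\log(se^{\vp_\tau}+(1-s)e^{\vp_{\tau_0}})$ minus its mean. Then $Z_m>0$ on the compact image of $\Phi$.

We also have $c(m)\ge-M$. Otherwise, by \eqref{mono} and \eqref{low}, the map $\Pi(\nu_\Phi)$ would be defined on the whole cone for some $\Phi\in\mathcal F$. By Lemma \ref{lemTest}, $\B_k$ would then be contractible. In particular $J_m\le c(m)-1$ on the base.

By \eqref{mono} the function $c$ is non-increasing, hence differentiable almost everywhere. Let $m\in(m_1,m_2)$ be a point of differentiability. For small $t>0$ choose $\Phi_t\in\mathcal F$ with
$$\sup J_m\circ\Phi_t\le\sup J_{m-t}\circ\Phi_t\le c(m-t)+t\le c(m)+Ct .$$
If $\vp$ is in the image of $\Phi_t$ and $J_m(\vp)\ge c(m)-t$, then \eqref{mono} gives $\|\vp\|\le C_1$, with $C_1$ independent of $t$.

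We claim that $J_m$ has a Palais--Smale sequence at level $c(m)$ in the ball $\|\vp\|\le C_1+1$. If not, the gradient flow with a cut-off gives $\ve>0$ and a continuous map $\Theta$ of $\{Z_m>0\}$ into itself with the following properties:
\begin{itemize}
\item $J_m\circ\Theta\le J_m$, and $\Theta$ is the identity on $\{J_m\le c(m)-1\}$;
\item $J_m(\Theta(\vp))\le c(m)-\ve$ whenever $\|\vp\|\le C_1$ and $J_m(\vp)\le c(m)+\ve$.
\end{itemize}
The flow stays in $\{Z_m>0\}$ because the sublevel sets are closed in $H$. For small $t$ we get $\Theta\circ\Phi_t\in\mathcal F$ and $\sup J_m\circ\Theta\circ\Phi_t\le c(m)-t$. This contradicts the definition of $c(m)$ and proves the claim.

Let $\vp$ be a weak limit point of this Palais--Smale sequence. Along the sequence $Z_m$ is bounded away from $0$, so $Z_m(\vp)>0$. The compactness of $\vp\mapsto e^\vp$ allows us to pass to the limit in $J_m'$. Hence $\vp$ is a critical point, and it gives a solution of mass $m$.
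\end{proof}

\end{document}
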